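\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\proofstep}[2]{\textbf{Step #1. #2.}\enspace}

\begin{document}
\raggedbottom

\title[Normal squeezing and the Hopf lemma]
{Normal Squeezing, the Hopf Lemma, and Strict Pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

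\begin{abstract}
Let $\Om\subset\C^n$, $n\ge2$, be bounded and pseudoconvex, with
$C^{2,\alpha}$ boundary near a point $p$. Qin recently proved that
the Levi form at $p$ is positive definite if the squeezing function
has limit $1$ along the inward normal. We give a short proof from
classical function theory. At suitable scales, the squeezing
embeddings carry the complex normal half-plane to a limit curve in
the ball. A Hopf barrier shows that this curve approaches the sphere
at a linear rate. If the Levi form were degenerate, the limit of the
normalized Jacobians would then vanish on the edge of the half-plane,
which is impossible. The proof needs no lower bound for the growth
of the Bergman kernel, no localization of that kernel, and no
classification of semigroups. It also recovers Qin's results on
boundary curves and kernel growth at $C^2$ points.
\end{abstract}

\maketitle
{\small\tableofcontents}

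\section{Introduction}\label{sec:intro}

The squeezing function of Deng, Guan and Zhang \cite{DGZbasic}
compares a bounded domain $\Om\subset\C^n$ with the unit ball $\BB^n$.
Its value $s_\Om(z)$ is the supremum of the radii $r$ for which some
injective holomorphic map $f:\Om\to\BB^n$ satisfies
\[
 f(z)=0,\qquad r\BB^n\subset f(\Om).
\]
On a strictly pseudoconvex domain with $C^2$ boundary, $s_\Om$ has
boundary limit one \cite[Theorem~1.3]{DGZ}. The converse was posed
as a problem.

\begin{problem}[Forn\ae ss--Wold {\cite[Problem~4.1]{FW}}]
Is a smoothly bounded pseudoconvex domain strictly pseudoconvex
whenever its squeezing function has boundary limit one?
\end{problem}

Qin gave an affirmative answer in the following local form.
The purpose of this note is to give a simpler proof.

\begin{thm}[Qin {\cite[Theorem~1.1]{Qin}}]\label{thm:main}
Suppose that $\Om\subset\C^n$, $n\ge2$, is a bounded pseudoconvex
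domain and that $\partial\Om$ is of class $C^{2,\alpha}$,
$0<\alpha\le1$, near a boundary point $p$ with outward unit normal
$\nu_p$. Then $p$ is strictly pseudoconvex provided that
\begin{equation}\label{eq:hypothesis}
 \lim_{\delta\downarrow0}s_\Om(p-\delta\nu_p)=1.
\end{equation}
\end{thm}

The rest of the boundary is arbitrary. The statement is false for
$C^2$ boundaries \cite[Theorem~1.1]{FW}, but Qin showed that two
weaker conclusions hold there. Our argument gives these as well.

\begin{thm}[Qin {\cite[Theorems~1.3 and~3.9]{Qin}}]\label{thm:C2}
Suppose that $\Om\subset\C^n$, $n\ge2$, is a bounded pseudoconvex
domain, that $\partial\Om$ is $C^2$ near $p\in\partial\Om$, and that
\eqref{eq:hypothesis} holds. Then every holomorphic curve germ
through $p$ with values in $\partial\Om$ is constant, and the diagonal
Bergman kernel satisfies
\begin{equation}\label{eq:growth}
 \lim_{\delta\downarrow0}
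 \frac{\log K_\Om(p-\delta\nu_p)}{\log(1/\delta)}=n+1.
\end{equation}
\end{thm}

\subsection{Related results}

Earlier converses assumed finite type or some form of convexity.
Joo and Kim \cite{JK} treated finite-type points in $\C^2$.
Nikolov \cite{Nik} and Mahajan and Verma \cite{MV} treated
$h$-extendible points. Zimmer proved gap theorems for convex domains
with smooth \cite{Zgap} and with $C^{2,\alpha}$ boundary \cite{Zim};
the second paper detects the Levi form through a growth exponent, as
Qin's proof and ours do. Pinchuk \cite{Pin81} had shown that a bounded
convex $C^{2,\alpha}$ domain biholomorphic to a bounded strictly
pseudoconvex domain is itself strictly pseudoconvex.

The only previous proof of Theorem~\ref{thm:main} that we know is the
one in \cite{Qin}. It excludes boundary curves by constructing a
holomorphic conormal, a retraction and tube coordinates, and by
localizing the Bergman kernel in thin tubes. It then builds a
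complex-time semigroup on the ball and classifies all such
semigroups. Both parts rely on the estimate
$K_\Om(p-\delta\nu_p)\ge c\delta^{-2}$.

We use no result of \cite{Qin}, but we take several ideas from it:
the limits $F$, $G$, $J$ at selected normal scales, the transfer of
normal translations to the ball, and the comparison of kernels by
translation. Lemma~\ref{lem:polydisc} is a case of
\cite[Lemma~2.3]{Qin}, with the same proof. The harmonic extension of
the phase of the normal and the coefficient estimate in
Lemma~\ref{lem:collapse} are adapted from
\cite[Lemmas~3.2 and~3.8]{Qin}. The end of that proof is the classical
argument that a product does not map properly to a ball; compare
Remmert and Stein \cite{RS}. Inward translates of the logarithm of the
boundary distance, which we use in Lemma~\ref{lem:hopf}, appear in the
constructions of bounded exhaustion functions by Kerzman and Rosay
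\cite{KR} and Demailly \cite{Dem}. The Hopf lemma is the standard way
to compare boundary distances under proper maps; here it is applied
after rescaling.

\subsection{Proof strategy and organization}

Two changes shorten the proof. The first is the choice of scales.
Qin bounds the normalized kernel from below; we bound it from above,
at depths smaller than the selected one. A single inward translation
then has a nondegenerate limit on a part of the ball. It follows
that the limit $F$ of the normal half-plane tends to the sphere along
the imaginary axis, and this excludes boundary curves.

The second is the estimate $1-|F(s)|^2\le C\Rea s$, which comes from
Oka's lemma and a Hopf barrier and replaces the semigroup
classification. If the kernel has growth exponent at most $B$ at the
selected scales, it yields $|J(s)|^2\le C(\Rea s)^{n+1-B}$ for the
limit $J$ of the normalized Jacobians. Since $J$ is holomorphic and
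$J(1)=1$, we get $B\ge n+1$. A Levi-degenerate $C^{2,\alpha}$ point
would allow $B<n+1$.

Section~\ref{sec:prelim} lists the classical facts we need and proves
the kernel bound at a degenerate point. Sections~\ref{sec:limits}
and~\ref{sec:growth} carry out the two steps just described. The
theorems are proved in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Throughout, $\Om\subset\C^n$, $n\ge2$, is a bounded pseudoconvex
domain with $C^2$ boundary near $p$. We choose affine unitary
coordinates in which $p=0$ and the \emph{inward} normal is
$\nu=-\nu_p=(0,\dots,0,1)$. The unit disc is $\DD$, and
$\HH=\{s\in\C:\Rea s>0\}$. The letter $C$ denotes a constant that may
vary from line to line.

\textbf{Boundary geometry.}
Let $\sigma$ be the signed distance to $\partial\Om$, so that
$\Om=\{\sigma>0\}$. By Oka's lemma, $-\log\sigma$ is plurisubharmonic
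on $\Om$ \cite[Theorem~2.6.7]{Hor}. The function $\sigma$ is $C^2$
near $0$ \cite{KP}. Thus $a=2\,\partial\sigma/\partial z_n$ is $C^1$
there, and $a(0)=1$. Fix an open ball $U$ about $0$ and $t_0>0$ such
that $|a-1|<1/2$ on $U$ and
\begin{equation}\label{eq:taylor}
 \bigl|\sigma(z+t\nu)-\sigma(z)-\Rea\bigl(a(z)t\bigr)\bigr|\le C|t|^2
 \qquad(z\in U,\ t\in\C,\ |t|\le t_0).
\end{equation}
After decreasing $t_0$, we have two consequences:
\begin{gather}
 (\Om\cap U)+t\nu\subset\Om\qquad(0\le t\le t_0),
 \label{eq:inward}\\
 \sigma(z+t\nu)=\sigma(z)+\Rea t+o(|t|)
 \qquad\text{as }(z,t)\to(0,0)\text{ in }\C^n\times\C.
 \label{eq:flat}
\end{gather}

\textbf{Bergman kernels.}
The diagonal kernel $K_D$ of a bounded domain $D$ is positive and
continuous, and it decreases when $D$ increases. For an injective
holomorphic map $f:D\to\C^n$ it satisfies
$K_D=|\det df|^2\,K_{f(D)}\circ f$. At the center of a polydisc it is
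the reciprocal of the volume, and for balls
\[
 K_{r\BB^n}(z)=\frac{n!}{\pi^nr^{2n}}
 \Bigl(1-\frac{|z|^2}{r^2}\Bigr)^{-(n+1)}.
\]
We abbreviate $k(t)=K_\Om(t\nu)$ for small $t>0$.

\textbf{Holomorphic limits.}
Our sequences of maps will be defined on any given compact subset of
a domain from some index on. We apply the theorems of Montel and
Hurwitz to them through an exhaustion. By the maximum principle, a
limit of maps into $\BB^n$ that takes the value $0$ again maps into
$\BB^n$. We also use the following standard facts.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*]
\item\label{H:open}
If holomorphic maps $\Phi_j$ converge to $\Phi$ uniformly on a ball
$V$ about $z_0$, and $\det d\Phi(z_0)\ne0$, then one neighborhood of
$\Phi(z_0)$ is contained in $\Phi_j(V)$ for all large $j$. This is the
inverse function theorem with uniform constants.
\item\label{H:unique}
A holomorphic function on $\HH$ with limit $0$ at every point of
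$i\R$ vanishes identically, by Schwarz reflection.
\end{enumerate}

\subsection{The kernel at a Levi-degenerate point}

The H\"older condition enters only in the next lemma.

\begin{lem}[An inscribed polydisc]\label{lem:polydisc}
If $\partial\Om$ is $C^{2,\alpha}$ near $0$, $0<\alpha\le1$, and is
not strictly pseudoconvex at $0$, then
$k(t)\le Ct^{-n-2/(2+\alpha)}$ for small $t>0$.
\end{lem}

\begin{proof}
Write points as $(z',w)\in\C^{n-1}\times\C$. After a unitary change
of $z'$, a suitably normalized $C^{2,\alpha}$ defining function has
the expansion
\[
 \rho(z',w)=-\Rea w+\Rea Q(z')+\sum_{l=1}^{n-1}\lambda_l|z_l|^2
 +O\bigl(|z'||w|+|w|^2+|z'|^{2+\alpha}\bigr),
\]
where $Q$ is a holomorphic quadratic form and $\lambda_1\le0$.
Let $T(z',w)=(z',w+Q(z'))$. Since $\alpha\le1$, near $0$ we have
\[
 \rho\circ T(z',w)\le-\Rea w
 +C\Bigl(|z_1|^{2+\alpha}+\sum_{l=2}^{n-1}|z_l|^2+|z'||w|+|w|^2\Bigr).
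\]
For $0<c<1$, the right side is at most $-t/2+Cnc^2t+o(t)$ on the
polydisc
\[
 P_t=\bigl\{|z_1|<ct^{1/(2+\alpha)},\quad
 |z_l|<ct^{1/2}\ (1<l<n),\quad |w-t|<t/2\bigr\}.
\]
Fix $c$ with $Cnc^2<1/2$. Then $T(P_t)\subset\Om$ for small $t$.
The map $T$ fixes $t\nu$ and has Jacobian one, so
$k(t)\le1/\operatorname{vol}(P_t)$, which is the asserted bound.
\end{proof}

\subsection{Selected scales and ball charts}\label{sec:scales}

We shall study sequences of positive numbers $\delta_j\to0$ that
satisfy, for some $B>0$,
\begin{equation}\label{eq:scales}
 s_\Om(\delta_j\nu)\to1,\qquad
 k(x\delta_j)\le x^{-B}k(\delta_j)\quad(1/j\le x\le1).
\end{equation}
These conditions pass to subsequences.
\emph{Until Section~\ref{sec:conclusion}, we assume that such a
sequence is given.}

Choose injective holomorphic maps $f_j:\Om\to\BB^n$ with
$f_j(\delta_j\nu)=0$ and $r_j\BB^n\subset f_j(\Om)$, where $r_j\to1$.
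Put
\[
 G_j=f_j^{-1},\qquad F_j(s)=f_j(\delta_js\nu),\qquad
 J_j(s)=\frac{\det df_j(\delta_js\nu)}{\det df_j(\delta_j\nu)}.
\]
By \eqref{eq:flat}, $F_j$ and $J_j$ are defined on any compact subset
of $\HH$ for large $j$. Since $\Om$ is bounded, we may assume that
$G_j\to G:\BB^n\to\overline\Om$ and $F_j\to F:\HH\to\BB^n$ locally
uniformly. From $F_j(1)=0$ and $G_j(F_j(s))=\delta_js\nu$ we get
\[
 F(1)=0,\qquad G\circ F\equiv0.
\]
By the transformation law, the inequality in \eqref{eq:scales} reads
$|J_j(x)|^2K_{f_j(\Om)}(F_j(x))\le x^{-B}K_{f_j(\Om)}(0)$.
Monotonicity of the kernel therefore gives
\begin{equation}\label{eq:real-bound}
 |J_j(x)|^2K_{\BB^n}(F_j(x))\le x^{-B}r_j^{-2n}K_{\BB^n}(0)
 \qquad(1/j\le x\le1).
\end{equation}
In particular, the sequence $J_j(x)$ is bounded for each $x\in(0,1]$.

\section{Normal translation and limits of inverse charts}\label{sec:limits}

We show that $|F|$ has boundary value one on $i\R$, and deduce that
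$G$ is constant. There is no restriction on $B$ in this section.

\subsection{A nondegenerate translation}

The bound on $J_j(1/2)$ keeps the translation by $\delta_j\nu/2$ from
degenerating when it is read in the chart $f_j$.

\begin{lem}\label{lem:translation}
After passage to a subsequence, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $0<\varepsilon\le1/2$ such that, for all large $j$,
$G_j(z)-\frac12\delta_j\nu\in\Om$ whenever $|z|\le\varepsilon$.
\item For every $y\in\R$, $|F(s)|\to1$ as $s\to iy$ in $\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
\proofstep{1}{The limit map}
Let $W$ be the component of $G^{-1}(U)$ that contains the connected
set $F(\HH)$. By \eqref{eq:inward}, the maps
\[
 \Phi_j(z)=f_j\bigl(G_j(z)+\tfrac12\delta_j\nu\bigr)
\]
are defined on any compact subset of $W$ for large $j$. A subsequence
converges to a holomorphic map $\Phi$ on $W$. The identity
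$\Phi_j(F_j(s))=F_j(s+\frac12)$ gives $\Phi(F(s))=F(s+\frac12)$.

The functions $\det d\Phi_j$ have no zeros, and
$\det d\Phi_j(F_j(\frac12))=1/J_j(\frac12)$ stays away from zero by
\eqref{eq:real-bound}. By Hurwitz's theorem, $\det d\Phi$ has no zeros
in $W$. If $w=\Phi_j(z)$, then
$G_j(w)-\frac12\delta_j\nu=G_j(z)\in\Om$. Hence, by \ref{H:open},
every point of $\Phi(W)$ has an open neighborhood $N$ such that
\begin{equation}\label{eq:backward}
 G_j(N)-\tfrac12\delta_j\nu\subset\Om\qquad\text{for all large }j.
\end{equation}
Since $0=\Phi(F(\frac12))$, this proves (i).

\proofstep{2}{Boundary values of $F$}
If (ii) fails, there are $s_m\to iy$ with $F(s_m)\to z_0\in\BB^n$.
Then $G(z_0)=0\in U$, and $z_0\in W$ because $W$ is relatively closed
in $G^{-1}(U)$. By continuity, $\Phi(z_0)=F(\frac12+iy)$. Let $N$ be a
neighborhood of this point as in \eqref{eq:backward}, and choose
$0<\eta<1/2$ with $F(\frac12-\eta+iy)\in N$. For large $j$ the point
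$F_j(\frac12-\eta+iy)$ also lies in $N$, so \eqref{eq:backward} gives
$\delta_j(-\eta+iy)\nu\in\Om$. But by \eqref{eq:flat} the value of
$\sigma$ at this point is $-\eta\delta_j+o(\delta_j)<0$.
\end{proof}

\subsection{Boundary curves and convergence of inverse charts}

We push a disc through $0$ into $\Om$ by a family of displacements
parametrized by $\HH$, and apply Lemma~\ref{lem:translation}(ii) to
the limit.

\begin{lem}[Exclusion of curves]\label{lem:collapse}
Every holomorphic germ $\gamma:(\C,0)\to(\C^n,0)$ with values in
$\overline\Om$ is constant. In particular, $G\equiv0$.
\end{lem}

\begin{proof}
\proofstep{1}{Displaced discs}
After rescaling the parameter, $\gamma$ is holomorphic near
$\overline\DD$ with values in $\overline\Om\cap U$. The function
$\psi=\arg(a\circ\gamma)$ is $C^1$, and $|\psi|<\pi/6$. Its Fourier
series on $\partial\DD$ converges absolutely. So there is a function
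$h$, holomorphic on $\DD$ and continuous on $\overline\DD$, with
$\Ima h=-\psi$ on $\partial\DD$ and $\Rea h(0)=0$. The maximum
principle gives $|\Ima h|<\pi/6$. Thus $b=(a\circ\gamma)e^h$ has
positive real part on $\overline\DD$ and is positive on $\partial\DD$.
For small $t\in\C$, put $\gamma_t=\gamma+te^h\nu$. Since
$\sigma\circ\gamma\ge0$, \eqref{eq:taylor} gives
\begin{equation}\label{eq:disc}
 \sigma\circ\gamma_t\ge\Rea(tb)-C|t|^2\qquad\text{on }\overline\DD.
\end{equation}

Fix $0<\theta<\pi/2$, and let $S=\{t:0<|t|<\eta,\ |\arg t|<\theta\}$.
If $\eta$ is small, \eqref{eq:disc} shows that
$\gamma_t(\partial\DD)\subset\Om$ for all $t\in S$, and that
$\gamma_t(\overline\DD)\subset\Om$ for real $t\in S$. The set of
$t\in S$ with $\gamma_t(\overline\DD)\subset\Om$ is thus nonempty, and
it is open. For $t$ in this set, Oka's lemma gives
\[
 \min_{\overline\DD}\sigma\circ\gamma_t
 =\min_{\partial\DD}\sigma\circ\gamma_t.
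\]
Both sides are continuous in $t$ and the right side is positive on
$S$, so the set is also closed in $S$. It therefore equals $S$.

As $\theta$ is arbitrary, $\gamma_{\delta_js}(\overline\DD)\subset\Om$
for large $j$, uniformly for $s$ in a compact subset of $\HH$. In
particular the centers $\delta_jse^{h(0)}\nu$ lie in $\Om$. By
\eqref{eq:flat}, $\Rea(se^{h(0)})\ge0$ for every $s\in\HH$. Since
$|e^{h(0)}|=1$, this forces $e^{h(0)}=1$.

\proofstep{2}{The limit on $\HH\times\DD$}
A subsequence of the maps
$(s,\zeta)\mapsto f_j(\gamma_{\delta_js}(\zeta))$ converges to a
holomorphic map $H:\HH\times\DD\to\BB^n$ with
\[
 H(s,0)=F(s),\qquad G(H(s,\zeta))=\gamma(\zeta).
\]
Expand $H(s,\zeta)=F(s)+\sum_{m\ge1}A_m(s)\zeta^m$. Parseval's
identity gives $|A_m|^2\le1-|F|^2$. By
Lemma~\ref{lem:translation}(ii) and \ref{H:unique}, every $A_m$
vanishes. Hence $\gamma(\zeta)=G(F(s))=0$.

For the last assertion, take $\gamma(\zeta)=G(\zeta z)$ with
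$z\in\BB^n$ and use the identity theorem.
\end{proof}

\section{The Hopf estimate and normal kernel growth}\label{sec:growth}

We now know that $G_j\to0$ locally uniformly. For each $r<1$,
the expansion \eqref{eq:flat} therefore applies uniformly at the
points of $G_j(r\overline{\BB^n})$ as $j\to\infty$.

\subsection{The rate of approach to the sphere}

The next lemma makes Lemma~\ref{lem:translation}(ii) quantitative.

\begin{lem}[Hopf estimate]\label{lem:hopf}
There is a constant $C$ such that $1-|F(s)|^2\le C\Rea s$ on $\HH$.
\end{lem}

\begin{proof}
Take $\varepsilon$ from Lemma~\ref{lem:translation}(i). Fix $s\in\HH$,
put $m=\max\{|F(s)|,\varepsilon\}$, and let $m<r<1$. By
\eqref{eq:inward} and Oka's lemma, for large $j$ the function
\[
 u_j(z)=\log\frac{\sigma(G_j(z)+\delta_j\nu)}{\delta_j}
\]
is continuous and superharmonic near $r\overline{\BB^n}$.
Apply \eqref{eq:flat} at $G_j(z)\in\Om$ with $t=\delta_j$ and, when
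$|z|\le\varepsilon$, at $G_j(z)-\frac12\delta_j\nu\in\Om$ with
$t=\frac32\delta_j$. This gives the uniform bounds
\[
 u_j\ge-o(1)\quad\text{on }r\overline{\BB^n},\qquad
 u_j\ge\log\tfrac32-o(1)\quad\text{on }\varepsilon\overline{\BB^n}.
\]
Let $c=\varepsilon^{2n-2}\log\frac32$. Then
\[
 u_j(z)\ge c\bigl(\max\{|z|,\varepsilon\}^{2-2n}-r^{2-2n}\bigr)-o(1)
 \qquad(|z|\le r).
\]
Indeed, the two bounds give this for $|z|\le\varepsilon$ and for
$|z|=r$. On the shell in between it follows from the minimum
principle, because $|z|^{2-2n}$ is harmonic there.

By \eqref{eq:flat}, $u_j(F_j(s))\to\log(1+\Rea s)$. Letting
$j\to\infty$ and then $r\uparrow1$, we obtain
\[
 \Rea s\ge\log(1+\Rea s)\ge c(m^{2-2n}-1)\ge c(m^{-2}-1)
 \ge c\bigl(1-|F(s)|^2\bigr).
\]
The last step uses $\varepsilon\le1/2$ when $m=\varepsilon$.
The constant $c$ does not depend on $s$.
\end{proof}

\subsection{The limit of the normalized Jacobians}

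Translation extends \eqref{eq:real-bound} from the real axis to the
half-plane, where it can be combined with the Hopf estimate.

\begin{prop}[The exponent at selected scales]\label{prop:exponent}
If a sequence $\delta_j\to0$ satisfies \eqref{eq:scales}, then
$B\ge n+1$.
\end{prop}

\begin{proof}
Fix $0<x\le1$, a radius $r$ with $|F(x)|<r<1$, and a compact set
$E\subset\{\Rea s>x\}$. By \eqref{eq:flat}, for large $j$,
\[
 G_j(r\BB^n)+\delta_j(s-x)\nu\subset\Om\qquad(s\in E).
\]
This translation sends the point $\delta_jx\nu\in G_j(r\BB^n)$ to
$\delta_js\nu$. Therefore
$K_\Om(\delta_js\nu)\le K_{G_j(r\BB^n)}(\delta_jx\nu)$.
Transforming both sides by $f_j$ and using $f_j(\Om)\subset\BB^n$, we
find
\begin{equation}\label{eq:complex-bound}
 |J_j(s)|^2K_{\BB^n}(F_j(s))\le|J_j(x)|^2K_{r\BB^n}(F_j(x))
 \qquad(s\in E).
\end{equation}
The right side is bounded in $j$, and $x$ may be taken arbitrarily
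small. Hence a subsequence of $J_j$ converges to a holomorphic
function $J$ on $\HH$ with $J(1)=1$.

Let $j\to\infty$ and then $r\uparrow1$ in \eqref{eq:complex-bound}.
Together with \eqref{eq:real-bound}, this gives
\[
 |J(s)|^2K_{\BB^n}(F(s))\le x^{-B}K_{\BB^n}(0)\qquad(\Rea s>x).
\]
For $0<\Rea s\le1$, let $x\uparrow\Rea s$ and apply
Lemma~\ref{lem:hopf}:
\[
 |J(s)|^2\le(\Rea s)^{-B}\bigl(1-|F(s)|^2\bigr)^{n+1}
 \le C(\Rea s)^{n+1-B}.
\]
If $B<n+1$, then $J\equiv0$ by \ref{H:unique}, contrary to $J(1)=1$.
\end{proof}

\subsection{Scale selection and the main theorems}\label{sec:conclusion}

We now drop the assumption made in Section~\ref{sec:scales}.
The scales will be found by maximizing $\varphi(t)=t^Bk(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p$ is not strictly pseudoconvex, and choose $B$ with
$n+2/(2+\alpha)<B<n+1$. By Lemma~\ref{lem:polydisc}, the positive
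continuous function $\varphi$ tends to $0$ as $t\downarrow0$.
For large $j$ it therefore attains its maximum over $(0,1/j]$ at some
$\delta_j$. The inequality $\varphi(x\delta_j)\le\varphi(\delta_j)$
for $0<x\le1$ and the hypothesis \eqref{eq:hypothesis} give
\eqref{eq:scales}. This contradicts Proposition~\ref{prop:exponent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C2}]
\proofstep{1}{Curves and the upper limit}
An interior tangent ball gives $k(t)\le Ct^{-(n+1)}$. So the upper
limit of the quotient in \eqref{eq:growth} is at most $n+1$.
Moreover, $\varphi(t)\to0$ for $B=n+2$, and the preceding choice of
$\delta_j$ satisfies \eqref{eq:scales} with this $B$.
Lemma~\ref{lem:collapse} now gives the assertion about curves.

\proofstep{2}{Monotonicity up to a constant}
For small $t>0$, choose an injective holomorphic map $f:\Om\to\BB^n$
with $f(t\nu)=0$ and $\frac12\BB^n\subset f(\Om)$, and let $g=f^{-1}$.
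The Schwarz lemma gives
$|g(z)-t\nu|\le2\operatorname{diam}(\Om)|z|$ for $|z|<1/2$.
Hence there is $0<\beta<1/2$, independent of $t$, with
$g(\beta\BB^n)\subset U$. By \eqref{eq:inward}, translation by
$(t'-t)\nu$ maps $g(\beta\BB^n)$ into $\Om$ for $t\le t'\le t_0$.
With $M=\beta^{-2n}$, it follows that
\begin{equation}\label{eq:monotone}
 k(t')\le K_{g(\beta\BB^n)}(t\nu)
 =M|\det df(t\nu)|^2K_{\BB^n}(0)\le Mk(t).
\end{equation}

\proofstep{3}{The lower limit}
Suppose that the lower limit of the quotient in \eqref{eq:growth} is
less than some $B\in(0,n+1)$. Then
$\liminf_{t\downarrow0}\varphi(t)=0$. For large $j$, choose
$0<t_j<1/j$ with $Mj^B\varphi(t_j)<\varphi(1/j)$, and let $\delta_j$
maximize $\varphi$ on $[t_j,1/j]$. By \eqref{eq:monotone},
\[
 Mj^B\varphi(t_j)<\varphi(\delta_j)\le M(\delta_j/t_j)^B\varphi(t_j).
\]
Thus $\delta_j/j>t_j$, so that
$\varphi(x\delta_j)\le\varphi(\delta_j)$ for $1/j\le x\le1$.
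Again \eqref{eq:scales} holds with $B<n+1$, which contradicts
Proposition~\ref{prop:exponent}.
\end{proof}

\end{document}
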